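\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[Irreducible representations of compact groups]
{Infinite-Dimensional Irreducible Representations of Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a continuous irreducible representation of $\mathrm{SO}(3)$ by
isometries of an infinite-dimensional quasi-Banach space that is $p$-normable
for every $p<1$. Hence local convexity cannot be removed from the classical
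theorem that irreducible representations of compact groups are
finite-dimensional. More generally, a compact group that is connected, or is a
real or $\ell$-adic Lie group, has such a representation if and only if it is
not virtually nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

A basic consequence of the Peter--Weyl theory is that every irreducible unitary
representation of a compact group is finite-dimensional
\cite{PW,Hurevitsch,Koosis}. The same holds for representations on Banach
spaces \cite{Shiga} and on quasi-complete locally convex spaces \cite{Johnson}.
These results rest on integration against Haar measure. Without local
convexity, a continuous orbit need not be integrable, and there may be no
nonzero matrix coefficients. This leaves the following problem, which to our
knowledge has remained open even for quasi-Banach spaces.

\medskip
\emph{Is every continuous irreducible representation of a compact group on a
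Hausdorff topological vector space finite-dimensional?}
\medskip

Another consequence of the Peter--Weyl theory, the density of the vectors with
finite-dimensional orbit span, is known to fail. De~Leeuw \cite{deLeeuw} found
nonzero closed translation-invariant subspaces of $L^p(\T)$, $0<p<1$, that
contain no character; see \cite{Shapiro,Aleksandrov} for related work. Such
subspaces are never irreducible, as Theorem~\ref{thm:class} below shows. For
noncompact groups, counterexamples to the invariant subspace problem have been
used to produce irreducible Banach representations that are not admissible
\cite{Soergel,Monod}.

We answer the question in the negative. Recall that a group is \emph{ICC} if
every element other than the identity has an infinite conjugacy class. For
example, $\mathrm{SO}(3)$ is ICC.

\begin{theorem}\label{thm:main}
Let $G$ be a compact group with a nontrivial ICC quotient. There are a separable
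infinite-dimensional $1/2$-Banach space $X$ and a continuous representation
$\rho$ of $G$ on $X$ such that:
\begin{enumerate}
\item Every $\rho(g)$ is an isometry.
\item The space $X$ is $p$-normable for every $0<p<1$, and $X^*=\{0\}$.
\item The only closed invariant subspaces are $\{0\}$ and $X$.
\item More generally, if $x_1,\dots,x_n\in X$ are linearly independent, then
\[
 \{(\rho(a)x_1,\dots,\rho(a)x_n):a\in\C[G]\}
\]
is dense in $X^n$.
\end{enumerate}
\end{theorem}

For the main classes of compact groups, the hypothesis is also necessary.

\begin{theorem}\label{thm:class}
Let $G$ be a compact group with identity component $G^0$, and let $\ell$ be a prime.
\begin{enumerate}
\item If $G$ is virtually nilpotent, then its continuous irreducible
representations on quasi-Banach spaces are finite-dimensional. If $G$ is a real
Lie group and $G^0$ is abelian, this holds on all Hausdorff topological vector
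spaces.
\item Suppose that $G^0$ is not abelian, or that $G$ has an open topologically
finitely generated pro-$\ell$ subgroup and is not virtually nilpotent. Then $G$
has a nontrivial ICC quotient.
\end{enumerate}
Consequently, if $G$ is connected, or is a real or $\ell$-adic Lie group, then
it has a continuous irreducible representation on an infinite-dimensional
quasi-Banach space if and only if it is not virtually nilpotent.
\end{theorem}

Thus Theorem~\ref{thm:main} applies to $\mathrm{SU}(n)$ and
$\mathrm{SL}_n(\mathbb Z_\ell)$ for $n\ge2$, and the question above is settled
for each compact real Lie group. The last equivalence does not extend to all
compact groups; see Remark~\ref{rem:product}.

The proof of Theorem~\ref{thm:main} has two parts. Proposition~\ref{prop:ext}
shows that certain square-zero operators, however large, can be imitated on a
larger finite-dimensional module by elements of $\C[G]$ of small
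$\ell^1$-norm. We define a $p$-norm by declaring all the errors to be small,
and we bound it from below by testing finitely many translates of a random set.
Huang and Xu \cite{HuangXu} use this device for submeasures on cyclic groups.
The underlying phenomenon, a large vector that is an average of small ones,
also occurs in Roberts's needle points \cite{Roberts}. In the second part we
iterate the proposition. The approximate copies used there, and the dichotomy
in Lemma~\ref{lem:large}, follow the scheme of Read's operators without
invariant subspaces \cite{Read85,Read86}. No result of these papers is assumed.

\section{Preliminaries}

Vector spaces are complex, compact groups are Hausdorff, and quotient groups
are taken by closed normal subgroups. The identity element is denoted by $1$.

Let $0<p\le1$. A \emph{$p$-seminorm} is an absolutely homogeneous function
$N\ge0$ with $N(x+y)^p\le N(x)^p+N(y)^p$. It is a \emph{$p$-norm} if it
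vanishes only at $0$. A $p$-norm is a $q$-norm for all $q\le p$. A complete
$p$-normed space is a \emph{$p$-Banach space}, and a space is
\emph{$p$-normable} if some $p$-norm defines its topology. By the
Aoki--Rolewicz theorem, every quasi-Banach space is $p$-normable for some $p$.
The uniform boundedness and open mapping theorems hold in these spaces
\cite{KPR}. A set $K$ is \emph{absolutely $p$-convex} if
$\alpha K+\beta K\subseteq K$ whenever $|\alpha|^p+|\beta|^p\le1$. The gauge of
a compact absolutely $p$-convex neighborhood of $0$ in a finite-dimensional
space is a $p$-norm.

A representation $\rho$ of $G$ on $X\ne\{0\}$ is \emph{continuous} if
$(g,x)\mapsto\rho(g)x$ is continuous, and \emph{irreducible} if $\{0\}$ and $X$
are its only closed invariant subspaces. A uniformly bounded representation on
a quasi-Banach space is continuous as soon as the orbit maps of a dense set of
vectors are continuous. We extend representations linearly to the algebra
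$\C[G]$ of finite sums $a=\sum a_gg$, and put
$\|a\|_p:=(\sum|a_g|^p)^{1/p}$.

A \emph{module} is a finite-dimensional Hilbert space $(F,|\cdot|)$ with a
continuous unitary representation $\pi$ of $G$. Thus
$|\pi(a)x|\le\|a\|_1|x|$. Let $\cM(F)$ be the space of $F$-valued Radon
measures on $G$, with its total variation norm and its weak$^*$ topology. The
algebra $\C[G]$ acts on $\cM(F)$ by left convolution. We identify
$\C[G]\otimes F$ with the finitely supported measures, so that
$a(b\otimes x)=ab\otimes x$. Each finite-dimensional continuous unitary
representation $(\tau,H_\tau)$ gives a weak$^*$ continuous linear map
\begin{equation}\label{eq:fourier}
 \widehat\tau\colon\cM(F)\to\operatorname{End}(H_\tau)\otimes F,
 \qquad \widehat\tau(\omega):=\int_G\tau(g)\otimes d\omega(g).
\end{equation}
By the Peter--Weyl theorem, these maps separate the points of $\cM(F)$.

\section{Proof of Theorem \ref{thm:main}}

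Passing to a quotient, we assume throughout this section that $G$ is a
nontrivial compact ICC group. In particular, $G$ is infinite.

\subsection{Sets with almost disjoint two-sided translates}
The ICC hypothesis enters only through the following lemma.

\begin{lemma}\label{lem:sparse}
Let $U$ be an open neighborhood of $1$ and let $\delta>0$. For every
sufficiently large integer $d$, there is a set $A\subseteq G$ of $d$ elements
such that
\begin{align}
 \#\{a\in A:gah\in A\setminus\{a\}\}&\le6
   &&\text{for all }g,h\in G,\label{eq:moved}\\
 \#\{a\in A:gah=a\}&\le\delta d
   &&\text{for all }(g,h)\notin U\times U.\label{eq:fixed}
\end{align}
\end{lemma}

\begin{proof}
Let $A$ consist of $d$ independent points, each distributed according to the
Haar probability measure $\mu$. Almost surely they are distinct.

We first show that the compact set
\[
 \Omega:=\{(x_1,x_2,x_3,gx_1h,gx_2h,gx_3h):x_1,x_2,x_3,g,h\in G\}
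\]
is Haar null in $G^6$. If $Q$ is a Lie quotient of $G$, then the image of
$\Omega$ in $Q^6$ is a smooth image of $Q^5$. Its measure is $0$ if
$\dim Q>0$, and at most $1/\#Q$ if $Q$ is finite. By the Peter--Weyl theorem,
$G$ has a Lie quotient of positive dimension or finite quotients of arbitrarily
large order. Hence $\Omega$ is null. Almost surely, therefore, no sextuple of
distinct points of $A$ belongs to $\Omega$.

Suppose that seven points $a\in A$ satisfy $gah\in A\setminus\{a\}$. Each of
the seven pairs $\{a,gah\}$ meets at most two of the others, so three of them
are pairwise disjoint. They give a sextuple of distinct points in $\Omega$.
Thus \eqref{eq:moved} holds almost surely.

Put $\operatorname{Fix}(g,h):=\{x\in G:gxh=x\}$. If $(g,h)\ne(1,1)$ and this
set is nonempty, then $g\ne1$ and the set is a coset of the centralizer of $g$.
The centralizer has infinite index, so $\mu(\operatorname{Fix}(g,h))=0$. For an
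open set $O\subseteq G$, the condition $\operatorname{Fix}(g,h)\subseteq O$ is
open in $(g,h)$, since $G\setminus O$ is compact. By regularity of $\mu$ and
compactness, there are open sets $O_1,\dots,O_s$ of measure less than
$\delta/2$ such that every $\operatorname{Fix}(g,h)$ with
$(g,h)\notin U\times U$ lies in one of them. By Chebyshev's inequality, the
probability that some $O_i$ contains more than $\delta d$ points of $A$ is at
most $2s/(\delta d)$. This is less than $1$ for large $d$.
\end{proof}

\subsection{Construction of an invariant $p$-norm}
In this subsection we fix the following data:
\begin{itemize}
\item numbers $0<p<1$ and $0<\eps\le1/2$;
\item a finite set $\cA\subseteq\C[G]$ with $\|a\|_1\le1/2$ for $a\in\cA$;
\item a module $(F,\pi)$, a submodule $F'$, and linear maps
$S_1,\dots,S_n\colon F\to F'$ that vanish on $F'$.
\end{itemize}
In particular,
\begin{equation}\label{eq:nil}
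 S_i\pi(a)S_{i'}=0\qquad(a\in\C[G],\ 1\le i,i'\le n).
\end{equation}

Suppose that $b_1,\dots,b_n\in\C[G]$ satisfy $\|b_i\|_1\le1/2$. A \emph{word of
length $r\ge0$} is a formal product $w=g_0c_1g_1\cdots c_rg_r$, where
$g_0,\dots,g_r\in G$ and each letter $c_s$ is a member of $\cA$ or one of the
symbols $b_i$. Its value in $\C[G]$, also written $w$, satisfies
$\|w\|_1\le2^{-r}$. Let $D\subseteq\cM(F)$ consist of all $wv$, where $w$ is a
word and
\begin{equation}\label{eq:relations}
 v=g\otimes y-1\otimes\pi(g)y
 \quad\text{or}\quad
 v=b_i\otimes y-1\otimes S_iy
 \qquad(g\in G,\ |y|\le1).
\end{equation}
Define
\[
 K:=\Big\{\sum_{m\ge1}\alpha_m\omega_m:
   \omega_m\in D,\ \alpha_m\ge0,\ \sum_m\alpha_m^p\le1\Big\}.
\]
This set is absolutely $p$-convex and is invariant under all words.

It is also weak$^*$ compact. Indeed, the elements of $D$ that come from words
of length $r$ form a weak$^*$ compact set of norm $O(2^{-r})$, and $0\in D$.
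Hence $D$ is weak$^*$ compact. In the definition of $K$ we may take
$(\alpha_m)$ nonincreasing. Such sequences form a compact subset of
$[0,1]^{\mathbb N}$ and satisfy $\alpha_m\le m^{-1/p}$. Since $p<1$, the series
converge uniformly in norm, so $K$ is a continuous image of a compact space.

\begin{lemma}\label{lem:witness}
The elements $b_1,\dots,b_n$ can be chosen so that $\|b_i\|_1\le\eps$ and
\[
 1\otimes x\in K\quad\Longrightarrow\quad|x|<\eps^2.
\]
\end{lemma}

\begin{proof}
Let $R:=\max\{1,\|S_1\|,\dots,\|S_n\|\}$, and let $\kappa\ge1$ bound the sizes
of the supports of the members of $\cA$. Set
\[
 \theta:=\frac{\eps^2}{9R^2},\qquad
 \eta:=\theta^{2/(1-p)},\qquad
 M:=1+2\eta^{-p}\kappa^{1+\log_2(1/\eta)},\qquad
 \delta:=\frac{\theta}{8nM},
\]
and $U:=\{g:\|\pi(g)-I\|<\theta/4\}$. Apply Lemma~\ref{lem:sparse} with $d=nL$,
where $L\ge56M/\theta$ is a large integer. Partition $A$ into sets
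$A_1,\dots,A_n$ of size $L$, and put
\[
 b_i:=\frac\theta L\sum_{a\in A_i}a .
\]

Suppose that
\begin{equation}\label{eq:expansion}
 1\otimes x=\sum_m\alpha_mw_mv_m,\qquad\alpha_m\ge0,\quad\sum_m\alpha_m^p\le1,
\end{equation}
where $w_m$ has length $r_m$ and $v_m$ is as in \eqref{eq:relations}. This is a
norm-convergent series of discrete measures, so it can be integrated against
any bounded function on $G$. We construct such a function from its largest
terms.

Call $m$ \emph{heavy} if $\alpha_m2^{-r_m}\ge\eta$, and \emph{light} otherwise.
Since $\|v_m\|\le2R$,
\begin{equation}\label{eq:light}
 \sum_{m\text{ light}}\alpha_m\|w_mv_m\|\le2R\eta^{1-p}=2R\theta^2 .
\end{equation}
There are at most $\eta^{-p}$ heavy indices, and they satisfy
$r_m\le\log_2(1/\eta)$.

For a word $w$, let $\sigma(w)$ be the operator on $F$ obtained by replacing
each symbol $b_i$ with $S_i$ and applying $\pi$ to all other factors. By
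\eqref{eq:relations},
\begin{equation}\label{eq:balance}
 w_mv_m=w_m'\otimes y_m'-w_m\otimes y_m,\qquad
 \sigma(w_m')y_m'=\sigma(w_m)y_m,\qquad|y_m|,|y_m'|\le R,
\end{equation}
where $w_m'$ is a word of the form $w_mg$ or $w_mb_i$. Let $\mathcal W$ be the
set of the words $w_m,w_m'$ with $m$ heavy, and expand all letters from $\cA$
in these words. A word without symbols $b_i$ becomes a linear combination of
group elements. Let $P$ be the set of all these elements, together with $1$. A
word with exactly one such symbol becomes a linear combination of terms
$gb_ih$, with coefficients of total absolute value at most $1$. Let
$\mathcal T$ be the set of all triples $(g,i,h)$ that occur. Both $P$ and
$\mathcal T$ have at most $M$ elements.

Order $\mathcal T$ and define $\Psi\colon G\to\operatorname{End}(F)$ as
follows. If $\gamma\notin P$ and $\gamma\in gA_ih$ for some
$(g,i,h)\in\mathcal T$, take the first such triple and put
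\[
 \Psi(\gamma):=\theta^{-1}\pi(g)S_i\pi(h).
\]
Otherwise put $\Psi(\gamma):=0$. Let $\Phi:=\pi+\Psi$, so that
$\|\Phi\|_\infty\le2R/\theta$. Extend $\Phi$ and $\Psi$ linearly to $\C[G]$.

Fix $(g,i,h)\in\mathcal T$. Call $a\in A_i$ \emph{bad} if $gah\in P$, or if
$gah=g'a'h'$ for some $(g',i',h')\in\mathcal T$ and $a'\in A$ such that
\[
 a'\ne a\qquad\text{or}\qquad(g'^{-1}g,\,hh'^{-1})\notin U\times U .
\]
By \eqref{eq:moved} and \eqref{eq:fixed}, at most
$M(7+\delta nL)\le\theta L/4$ points are bad. If $a$ is not bad, then the
triple $(g',i',h')$ that defines $\Psi(gah)$ satisfies $i'=i$ and
$g'^{-1}g,hh'^{-1}\in U$. Hence
\[
 \|\theta\Psi(gah)-\pi(g)S_i\pi(h)\|\le R\theta/2 .
\]
For bad $a$, the left side is at most $2R$. Averaging over $A_i$ gives
\begin{equation}\label{eq:onetriple}
 \|\Psi(gb_ih)-\pi(g)S_i\pi(h)\|\le R\theta .
\end{equation}

We deduce that
\begin{equation}\label{eq:match}
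 \|\Phi(w)-\sigma(w)\|\le2R\theta\qquad(w\in\mathcal W).
\end{equation}
If $w$ contains no symbol $b_i$, the difference is zero because $\Psi$ vanishes
on $P$. If it contains exactly one, use \eqref{eq:onetriple} and
$\|\pi(w)\|\le\theta$. If it contains at least two, then $\sigma(w)=0$ by
\eqref{eq:nil}, while $\|\Phi(w)\|\le\theta^2\|\Phi\|_\infty$.

Now apply the map
$\sum_\gamma\gamma\otimes y_\gamma\mapsto\sum_\gamma\Phi(\gamma)y_\gamma$ to
\eqref{eq:expansion}. The left side is sent to $x$, as $1\in P$. For heavy $m$,
the image of $w_mv_m$ has norm at most $4R^2\theta$, by \eqref{eq:balance} and
\eqref{eq:match}. Using $\sum\alpha_m\le1$ and \eqref{eq:light}, we obtain
\[
 |x|\le4R^2\theta+\frac{2R}\theta\cdot2R\theta^2=8R^2\theta<\eps^2.\qedhere
\]
\end{proof}

Compactness turns this statement about measures into a finite-dimensional one.

\begin{proposition}\label{prop:ext}
There are a module $(W,\pi')$, a $p$-norm $N$ on $W$, a linear map
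$J\colon F\to W$, and elements $b_1,\dots,b_n\in\C[G]$ with
$\|b_i\|_1\le\eps$ such that:
\begin{enumerate}
\item The operator $\pi'(a)$ is a contraction for $N$ whenever
$a\in G\cup\cA\cup\{b_1,\dots,b_n\}$.
\item For all $x\in F$, $g\in G$ and $1\le i\le n$,
\[
 N(\pi'(g)Jx-J\pi(g)x)\le\eps|x|,\qquad N(\pi'(b_i)Jx-JS_ix)\le\eps|x| .
\]
\item For all $x\in F$, we have $|x|\le\eps N(Jx)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the $b_i$ from Lemma~\ref{lem:witness}. The set
$K-\{1\otimes x:|x|=\eps^2\}$ is weak$^*$ compact and does not contain $0$. It
is therefore covered by finitely many of the open sets
$\{\widehat\tau\ne0\}$ given by \eqref{eq:fourier}. Taking a direct sum, we
find a single $\tau$ such that $\widehat\tau$ has no zero on it.

Let $W:=\operatorname{End}(H_\tau)\otimes F$, with the Hilbert--Schmidt norm on
the first factor. Let $\pi'(g)$ be left multiplication by $\tau(g)$ on that
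factor, and put $Jx:=I\otimes x$. Then
$\widehat\tau(a\omega)=\pi'(a)\widehat\tau(\omega)$, and the compact sets
$\widehat\tau(K)$ and $\{Jx:|x|=\eps^2\}$ are disjoint. If $B$ is a
sufficiently small closed Hilbert ball about $0$ in $W$, then
$\widehat\tau(K)+B$ is still disjoint from the latter set.

The set $\widehat\tau(K)+B$ is a compact absolutely $p$-convex neighborhood of
$0$, and it is invariant under all words. Let $N_0$ be its gauge. Then
$N_0(Jx)\ge\eps^{-2}|x|$, and $N_0(\widehat\tau(v))\le1$ for every $v$ in
\eqref{eq:relations}. Thus $N:=\eps N_0$ has the required properties.
\end{proof}

\subsection{Construction of the space $X$}
Put $p_j:=j/(j+1)$ and $t_n:=1+n(n-1)/2$. Define $k(j)$ for $j\ge1$ by
\[
 k(t_n+i):=t_{n-i}\qquad(0\le i<n).
\]
Thus $k$ runs through $t_1;\ t_2,t_1;\ t_3,t_2,t_1;\dots$. We have $k(j)\le j$,
$k(t_n)=t_n$, and
\begin{equation}\label{eq:schedule}
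 k(j)>t_r\quad\Longrightarrow\quad
 k(j+1)\ge t_r\ \text{ and }\ j+1\text{ is not a value of }k .
\end{equation}

We construct modules
\[
 E_1\subseteq F_1\subseteq E_2\subseteq F_2\subseteq\cdots
\]
and a $p_j$-norm $N_j$ on each $E_j$. The Hilbert norm and the representation
of $F_j$ are denoted by $|\cdot|_j$ and $\pi_j$. The space $E_j$ is a submodule
of $F_j$ with the induced norm, whereas $F_j$ is only a linear subspace of
$E_{j+1}$. Start with the trivial module $E_1=\C e_1$, where $N_1(e_1)=1$ and
$|e_1|_1=1/16$.

Suppose that $E_j$ and $N_j$ have been constructed, together with finite sets
$\cB_i\subseteq\C[G]$ for $i<j$. Form the orthogonal sum
\[
 F_j:=E_j\oplus\iota_jE_{k(j)},
\]
where $\iota_j$ is a unitary isomorphism of the module $E_{k(j)}$ onto a new
copy of it. Extend the basis chosen so far to a basis $e_1,\dots,e_{d_j}$ of
$E_j$. Choose a finite set $\Lambda_j$ of linear functionals on $E_j$ with
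\begin{equation}\label{eq:functionals}
 \max_{\lambda\in\Lambda_j}|\lambda(u)|\ge j^2N_j(u)\qquad(u\in E_j).
\end{equation}
For $\lambda\in\Lambda_j$ and $1\le l\le d_{k(j)}$, define an operator on $F_j$ by
\[
 S^j_{\lambda,l}(u+\iota_jy):=\lambda(u)\,\iota_je_l
 \qquad(u\in E_j,\ y\in E_{k(j)}).
\]
Choose $C_j\ge4C_{j-1}$, where $C_0:=1$, so large that:
\begin{itemize}
\item $\|b\|_{1/2}\le C_j$ for all $b\in\bigcup_{i<j}\cB_i$;
\item $C_j^{-1}|u|_j\le N_j(u)\le C_j|u|_j$ for $u\in E_j$;
\item $C_j^{-1}|f|_j\le|f|_i\le C_j|f|_j$ for $i\le j$ and $f\in F_i$.
\end{itemize}
Apply Proposition~\ref{prop:ext} to $F_j$ and the operators $S^j_{\lambda,l}$, with
\[
 p=p_{j+1},\qquad\eps=\eps_j:=C_j^{-9},\qquad\cA=\bigcup_{i<j}\cB_i .
\]
Call the resulting module, $p$-norm and group algebra elements $E_{j+1}$,
$N_{j+1}$ and $b^j_{\lambda,l}$. Let $\cB_j$ be the set of these elements, so
that $\|b\|_1\le\eps_j$ for $b\in\cB_j$. Identify $F_j$ with its image under
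the injective map $J$. For $f\in F_j$ we then have
\begin{gather}
 N_{j+1}\big(\pi_{j+1}(g)f-\pi_j(g)f\big)\le\eps_j|f|_j,\qquad
 N_{j+1}\big(\pi_{j+1}(b^j_{\lambda,l})f-S^j_{\lambda,l}f\big)\le\eps_j|f|_j,
 \label{eq:step}\\
 |f|_j\le\eps_jN_{j+1}(f).\label{eq:lower}
\end{gather}
To finish the $j$th stage, rescale the Hilbert norm of $E_{j+1}$ so that
$|f|_{j+1}\le|f|_j/2$ on $F_j$.

Let $Z$ be the space of sequences $\xi=(u_j,y_j)_{j\ge1}$ with $u_j\in E_j$,
$y_j\in E_{k(j)}$ and
\[
 \|\xi\|_Z:=\sum_j\big(N_j(u_j)+|y_j|_{k(j)}\big)<\infty .
\]
By Minkowski's inequality in $\ell^{1/p}$, a sum of $p$-seminorms is a
$p$-seminorm. Hence $Z$ is a $1/2$-Banach space. The subspace $Z_0$ of finitely
supported sequences is dense in $Z$. Put $V:=\bigcup_jE_j$, and define
$\Sigma\colon Z_0\to V$ and a $1/2$-seminorm on $V$ by
\[
 \Sigma\xi:=\sum_j(u_j+y_j-\iota_jy_j),\qquad
 \|v\|:=\inf\{\|\xi\|_Z:\xi\in Z_0,\ \Sigma\xi=v\}.
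\]
Let $X$ be the Hausdorff completion of $(V,\|\cdot\|)$. We use the same symbol
for a vector of $V$ and for its image in $X$.

By definition, $\|u\|\le N_j(u)$ for $u\in E_j$. Moreover, for fixed $l$,
\begin{equation}\label{eq:copies}
 \|e_l-\iota_je_l\|\le|e_l|_{k(j)}\longrightarrow0
 \qquad\text{as }k(j)\to\infty .
\end{equation}
Writing $f=u+\iota_jy$ as $(u+y)-(y-\iota_jy)$, we also get
\begin{equation}\label{eq:crude}
 \|f\|\le(C_j^2+C_j+1)|f|_j\le C_j^3|f|_j\qquad(f\in F_j).
\end{equation}

\begin{proposition}\label{prop:X}
The space $X$ is a separable $1/2$-Banach space that is $p$-normable for every
$p<1$. The map $\Sigma$ extends to a contraction of $Z$ onto $X$, and
$\|e_1\|\ge1/4$.
\end{proposition}

\begin{proof}
Separability is clear. Given $p<1$, replace the finitely many $N_j$ with
$p_j<p$ by $|\cdot|_j$. This gives an equivalent $p$-norm on $Z$, and hence on
$X$. Every $x\in X$ is the sum of a series $\sum v_m$ with $v_m\in V$ and
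$\sum\|v_m\|^{1/2}<\infty$. Lifting its terms to $Z_0$ shows that $\Sigma$ is
onto.

Let $e_1=\Sigma\xi$ in $V$, where $\xi\in Z_0$, and put $c:=\|\xi\|_Z$. Define
\[
 x_0:=-e_1,\qquad x_j:=x_{j-1}+u_j+y_j-\iota_jy_j\in F_j .
\]
Suppose that $|x_j|_j\le C_j^{-3}c$, as is the case for large $j$, when
$x_j=0$. By orthogonality, both $|y_j|_{k(j)}$ and $|x_{j-1}+u_j+y_j|_j$ are at
most $C_j^{-3}c$. Therefore
\[
 N_j(x_{j-1}+u_j)\le C_j(C_j^{-3}+C_j^{-2})c\le c .
\]
Since $N_j(u_j)\le c$, it follows that $N_j(x_{j-1})\le4c$. If $j\ge2$, then
\eqref{eq:lower} gives $|x_{j-1}|_{j-1}\le4\eps_{j-1}c\le C_{j-1}^{-3}c$.
Descending to $j=1$, we obtain $1=N_1(x_0)\le4c$.
\end{proof}

\subsection{Construction of the representation}
Let $f\in F_j$. For $m\ge j$, \eqref{eq:step} gives
\[
 \|\pi_{m+1}(g)f-\pi_m(g)f\|\le C_m^{-8}|f|_j .
\]
Hence the limit $\rho(g)f:=\lim_m\pi_m(g)f$ exists in $X$, uniformly in $g$,
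and $\|\rho(g)f-\pi_j(g)f\|\le C_j^{-7}|f|_j$. We obtain linear maps
$\rho(a)\colon V\to X$ for $a\in\C[G]$, which satisfy
\begin{equation}\label{eq:close}
 \|\rho(a)f-\pi_j(a)f\|\le C_j^{-6}|f|_j\qquad(f\in F_j,\ \|a\|_{1/2}\le C_j).
\end{equation}

To estimate these maps, we regroup the terms of $\Sigma\xi$ by modules. For
$\xi\in Z$, put
\begin{equation}\label{eq:regroup}
 f_j:=u_j+\sum_{m:\,k(m)=j}y_m-\iota_jy_j,\qquad
 q_j:=f_1+\dots+f_j,\qquad z_j:=q_j+\iota_jy_j .
\end{equation}
The series converges absolutely in $E_j$. The vectors $f_j$ and $q_j$ lie in
$F_j$, and $z_j=z_j(\xi)$ is the component of $q_j$ in $E_j$. All three depend
linearly on $\xi$, and
\begin{equation}\label{eq:sizes}
 |f_j|_j\le2C_j\|\xi\|_Z,\qquad|z_j|_j\le|q_j|_j\le C_j^3\|\xi\|_Z .
\end{equation}
For $a\in G\cup\bigcup_j\cB_j$ and $\xi\in Z_0$, let
$a\xi:=(\pi_i(a)u_i,\pi_{k(i)}(a)y_i)_{i\ge1}$. Then
\begin{equation}\label{eq:diagonal}
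 \Sigma\xi=\sum_if_i,\qquad\Sigma(a\xi)=\sum_i\pi_i(a)f_i,\qquad
 \|a\xi\|_Z\le\|\xi\|_Z .
\end{equation}
For the inequality, we need $\pi_i(a)$ to be a contraction for $N_i$. If
$a\in\cB_j$ and $i\le j$, its norm is at most $C_i^2\eps_j\le1$. The group acts
trivially on $E_1$, and the other cases follow from
Proposition~\ref{prop:ext}(1).

Since $\sum C_i^{-2}<1$, we also have the following rule for finite sums:
\begin{equation}\label{eq:sumrule}
 \|x_i\|\le C_i^{-4}c\ \text{ for all }i
 \quad\Longrightarrow\quad\Big\|\sum_ix_i\Big\|\le c .
\end{equation}

\begin{lemma}\label{lem:rep}
The maps $\rho(g)$ induce a continuous representation of $G$ on $X$ with
$\|\rho(g)\|\le4$.
\end{lemma}

\begin{proof}
For $\xi\in Z_0$, \eqref{eq:diagonal} gives
\[
 \rho(g)\Sigma\xi=\Sigma(g\xi)+\sum_i(\rho(g)-\pi_i(g))f_i .
\]
Both terms on the right have quasi-norm at most $\|\xi\|_Z$, the second by
\eqref{eq:close}, \eqref{eq:sizes} and \eqref{eq:sumrule}. Thus
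$\|\rho(g)v\|\le4\|v\|$ on $V$, and $\rho(g)$ induces an operator on $X$.
Clearly $\rho(1)=I$. For $f\in F_j$ and $m\ge j$, \eqref{eq:close} gives
\[
 \|\rho(g)\pi_m(h)f-\pi_m(gh)f\|\le C_m^{-5}|f|_j .
\]
Letting $m\to\infty$, we get $\rho(g)\rho(h)=\rho(gh)$. Finally, the orbit map
of each $f\in V$ is a uniform limit of continuous maps.
\end{proof}

The elements of $\cB_j$ act like rank-one maps, up to an error that is bounded
independently of $j$.

\begin{lemma}\label{lem:rankone}
For every $b=b^j_{\lambda,l}\in\cB_j$ and every $\xi\in Z$,
\[
 \|\rho(b)\Sigma\xi-\lambda(z_j(\xi))\,\iota_je_l\|\le25\|\xi\|_Z .
\]
\end{lemma}

\begin{proof}
By continuity and homogeneity, we may assume that $\xi\in Z_0$ and
$\|\xi\|_Z=1$. Note that $\lambda(z_j)\iota_je_l=S^j_{\lambda,l}q_j$. By
\eqref{eq:diagonal}, the vector to be estimated equals
\begin{multline*}
 \big(\rho(b)-\pi_{j+1}(b)\big)q_j+\big(\pi_{j+1}(b)-S^j_{\lambda,l}\big)q_j\\
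 +\sum_{i>j}\big(\rho(b)-\pi_i(b)\big)f_i+\Sigma(b\xi)-\sum_{i\le j}\pi_i(b)f_i .
\end{multline*}
We bound the five terms using \eqref{eq:sizes}. Recall that
$\|b\|_{1/2}\le C_i$ for $i>j$. The first term has quasi-norm at most
$C_{j+1}^{-6}C_j^3\le1$, by \eqref{eq:close}. The second is bounded by
$\eps_jC_j^3\le1$, by \eqref{eq:step}. The third is bounded by $1$, by
\eqref{eq:close} and \eqref{eq:sumrule}, and so is the fourth, by
\eqref{eq:diagonal}. For $i\le j$, \eqref{eq:crude} gives
\[
 \|\pi_i(b)f_i\|\le C_i^3\eps_j\cdot2C_i\le C_i^{-4},
\]
so the fifth term is bounded by $1$ as well. The $1/2$-triangle inequality
completes the proof.
\end{proof}

It remains to show that the vectors $z_j$ detect every nonzero element of $X$.

\begin{lemma}\label{lem:large}
Let $\|\xi\|_Z\le1$ and $\Sigma\xi\ne0$. For every $r$, there is an index $j$ with
\[
 k(j)\ge t_r\qquad\text{and}\qquad N_j(z_j(\xi))>1/j .
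\]
\end{lemma}

\begin{proof}
Suppose that, for some $r$, we have $N_j(z_j)\le1/j$ whenever $k(j)\ge t_r$.
Let $k(m)>t_r$. By \eqref{eq:schedule} and \eqref{eq:regroup},
\[
 z_{m+1}=q_m+u_{m+1}\qquad\text{and}\qquad N_{m+1}(z_{m+1})\le1 .
\]
Hence $N_{m+1}(q_m)\le4$. Orthogonality and \eqref{eq:lower} now give
\begin{equation}\label{eq:tiny}
 |y_m|_{k(m)}\le|q_m|_m\le4\eps_m\qquad\text{whenever }k(m)>t_r .
\end{equation}

Let $j=t_n$ with $n>r$. By \eqref{eq:regroup},
\[
 z_j=\Big[\sum_{i<j}(u_i+y_i-\iota_iy_i)+u_j\Big]
  +\sum_{\substack{m\ge j\\k(m)\le t_r}}y_m
  +\sum_{\substack{m\ge j\\t_r<k(m)\le j}}y_m .
\]
As $n\to\infty$, the bracket tends to $\Sigma\xi$ in $X$. The second term
belongs to $E_{t_r}$, so by \eqref{eq:crude} its quasi-norm is at most
$C_{t_r}^4\sum_{m\ge j}|y_m|_{k(m)}$, which tends to $0$. By \eqref{eq:crude}
and \eqref{eq:tiny}, the quasi-norm of the third term is at most
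\[
 C_j^4\sum_{m\ge j}4\eps_m\le8C_j^{-5}\longrightarrow0 .
\]
Thus $z_{t_n}\to\Sigma\xi$. On the other hand, $k(t_n)=t_n\ge t_r$, so
$\|z_{t_n}\|\le N_{t_n}(z_{t_n})\le1/t_n$. This forces $\Sigma\xi=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x_1,\dots,x_n\in X$ be linearly independent, and let $Y$ be the closure of
the set in assertion (4). After multiplying all the $x_i$ by a common scalar,
we can write $x_i=\Sigma\xi_i$ with $\|\xi_i\|_Z\le1$. By Lemma~\ref{lem:large}
and \eqref{eq:functionals}, there are indices $j_r$ and functionals
$\lambda_r\in\Lambda_{j_r}$ such that $k(j_r)\to\infty$ and
\[
 \beta_r:=\max_{1\le i\le n}|\lambda_r(z_{j_r}(\xi_i))|\ge j_r .
\]
Passing to a subsequence, we may assume that
$\beta_r^{-1}\lambda_r(z_{j_r}(\xi_i))\to\alpha_i$ for every $i$, where
$\max_i|\alpha_i|=1$. Fix $l$. For large $r$, the element
$a_r:=\beta_r^{-1}b^{j_r}_{\lambda_r,l}$ is defined. Lemma~\ref{lem:rankone}
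and \eqref{eq:copies} yield
\begin{equation}\label{eq:limit}
 \rho(a_r)x_i\to\alpha_ie_l\quad(1\le i\le n),\qquad\|a_r\|_1\to0 .
\end{equation}
The numbers $\alpha_i$ do not depend on $l$, and the $e_l$ span a dense
subspace. Hence
\[
 (\alpha_1x,\dots,\alpha_nx)\in Y\qquad\text{for every }x\in X .
\]

For $n=1$ this gives $Y=X$, which proves (3). For $n>1$, apply an invertible
scalar matrix to $(x_1,\dots,x_n)$ so that $(\alpha_i)$ becomes
$(1,0,\dots,0)$. Then $Y$ contains $X\times\{0\}^{n-1}$, and its projection to
the last $n-1$ coordinates is dense by induction. Hence $Y=X^n$, which proves
(4).

Let $\psi\in X^*$. Since $e_1\ne0$ in $X$, we can use \eqref{eq:limit} with
$n=1$ and $x_1=e_1$. This gives
\[
 |\psi(e_l)|=\lim_r|\psi(\rho(a_r)e_1)|
 \le\lim_r\|a_r\|_1\sup_{g\in G}|\psi(\rho(g)e_1)|=0
\]
for every $l$. Thus $X^*=\{0\}$, and (2) follows from
Proposition~\ref{prop:X}. A nonzero Hausdorff space with trivial dual is
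infinite-dimensional. Finally, (1) holds for the equivalent $1/2$-norm
$\sup_g\|\rho(g)x\|$.
\end{proof}

\begin{remark}
The group $G$ also acts continuously on $X$ by affine isometries without a
fixed point. Indeed, $k(j)=1$ for infinitely many $j$. For these $j$,
Proposition~\ref{prop:X}, \eqref{eq:copies} and \eqref{eq:close} give
\[
 \|\iota_je_1\|\ge1/16,\qquad\sup_g\|\rho(g)\iota_je_1-\iota_je_1\|\le C_j^{-6}.
\]
Consider the map $x\mapsto(\rho(g)x-x)_{g\in G}$ from $X$ to the $1/2$-Banach
space of continuous cocycles. It is injective by irreducibility, but it is not
bounded below. By the open mapping theorem it is not onto, so
$H^1(G,X)\ne0$. In contrast, the cohomology of a second countable compact group
with coefficients in a separable locally convex Fr\'echet space vanishes in
positive degrees \cite[Theorem~A]{AustinMoore}.
\end{remark}

\section{Proof of Theorem \ref{thm:class}}

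In the next two lemmas, $\rho$ is a continuous irreducible representation of a
compact group $G$ on a Hausdorff topological vector space $X$, and $H$ is an
open normal subgroup of $G$. Call an operator \emph{semisimple} if it is
annihilated by a nonzero polynomial with simple roots.

\begin{lemma}\label{lem:clifford}
Let $\Gamma$ be a normal subgroup of $G$, not necessarily closed, that lies in
the center of $H$. Suppose that $\rho(z)$ is semisimple for every
$z\in\Gamma$. Then $X$ is a finite direct sum of subspaces on each of which
$\Gamma$ acts by a continuous character.
\end{lemma}

\begin{proof}
Every finite subset of $\Gamma$ lies in a finite subset that is invariant under
conjugation by $G$. The image of such a set generates a unital algebra
isomorphic to $\C^d$, and $G/H$ permutes its minimal idempotents. The sum over
an orbit is a nonzero continuous projection commuting with $\rho(G)$, so it
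equals $I$. Hence there is only one orbit, and $d\le[G:H]$. An algebra of this
kind with maximal $d$ contains $\rho(\Gamma)$. The ranges of its minimal
idempotents give the decomposition.
\end{proof}

The next argument adapts the functional calculus used by Godement
\cite{Godement} and Wermer \cite{Wermer} to find invariant subspaces in Banach
spaces.

\begin{lemma}\label{lem:calculus}
If $X$ is a quasi-Banach space and $z$ lies in the center of $H$, then
$\rho(z)$ is semisimple.
\end{lemma}

\begin{proof}
We may assume that $X$ is $p$-normed. By uniform boundedness,
$\sup_g\|\rho(g)\|<\infty$. Let $T=T_1,\dots,T_n$ be the images of the
conjugates of $z$, where $T=\rho(z)$. These operators commute. Fix an integer
$r>1/p$. The formula
\[
 f(T_i):=\sum_{m\in\mathbb Z}\widehat f(m)T_i^m
\]
defines a unital homomorphism on $C^\infty(\T)$ with
$\|f(T_i)\|\le C\|f\|_{C^r}$. Let $\Delta$ be the set of points of $\T$ every
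neighborhood of which supports some $f$ with $f(T)\ne0$. By a partition of
unity, $f(T)=0$ whenever $f$ vanishes near $\Delta$.

Suppose that $\Delta$ contains distinct points $\zeta_0,\dots,\zeta_n$. Choose
smooth functions $f_0,\dots,f_n$ with disjoint supports such that $f_s=1$ near
$\zeta_s$. The operator $\prod_{i=1}^n(I-f_s(T_i))$ commutes with $\rho(G)$.
It annihilates the range of $h(T)$ whenever $hf_s=h$, so its kernel is nonzero.
By irreducibility it is zero. Thus, for each $s$, the identity is a linear
combination of nonempty products of the operators $f_s(T_1),\dots,f_s(T_n)$.
Multiply these $n+1$ identities. Every resulting term contains a factor
$f_s(T_i)f_{s'}(T_i)=0$ with $s\ne s'$. This gives $I=0$, a contradiction.

Hence $\Delta$ is finite. Put $P(t):=\prod_{\zeta\in\Delta}(t-\zeta)$. The
function $P^{r+1}$ is a $C^r$-limit of functions vanishing near $\Delta$, so
$P(T)^{r+1}=0$. Every vector therefore lies in a finite-dimensional
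$T$-invariant subspace. On that subspace $T$ is power bounded and has its
eigenvalues in $\Delta\subseteq\T$, so it is diagonalizable. Thus $P(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(1) It suffices to find a line that is invariant under an open subgroup, since
its translates span a finite-dimensional, hence closed, invariant subspace.

If $G$ is a Lie group and $G^0$ is a torus, apply Lemma~\ref{lem:clifford} with
$H=G^0$ and with $\Gamma$ the torsion subgroup of $H$. Since $\Gamma$ is dense
in $H$, any $\Gamma$-invariant line is $H$-invariant.

Now let $G$ be virtually nilpotent and let $X$ be quasi-Banach. We may assume
that $\rho$ is faithful. Choose an open normal nilpotent subgroup $H$, and let
$\Gamma$ be its center. By Lemmas~\ref{lem:clifford} and~\ref{lem:calculus},
$\Gamma$ has an invariant line and embeds in a finite-dimensional torus. We
show that $\Gamma$ is open.

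Let $\Gamma_2$ be the preimage in $H$ of the center of $H/\Gamma$. For
$x\in\Gamma_2$, the map $h\mapsto[x,h]$ is a homomorphism from $H$ to $\Gamma$.
If $x$ is close to $1$, then by compactness its image lies in a neighborhood of
$1$ in $\Gamma$ that contains no nontrivial subgroup. Hence $x\in\Gamma$. Thus
$\Gamma$ is open in $\Gamma_2$, and $H/\Gamma$ has finite center. The same
argument now applies to $H/\Gamma$, and so on along the upper central series.
As $H$ is nilpotent, $H/\Gamma$ is finite.

(2) If $G^0$ is not abelian, then by the Peter--Weyl theorem we may pass to a
Lie quotient with the same property. The derived algebra $\mathfrak s$ of its
Lie algebra is nonzero and semisimple. The adjoint image $Q$ of $G$ in
$\operatorname{Aut}(\mathfrak s)$ contains the connected group of inner
automorphisms. An element $\varphi\in Q$ with finite conjugacy class commutes
with this connected group. Then
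$\operatorname{ad}\varphi(x)=\operatorname{ad}x$ for all $x\in\mathfrak s$, so
$\varphi=1$. Hence $Q$ is a nontrivial ICC quotient.

In the remaining case, we use the maximality argument familiar from finitely
generated discrete groups; compare \cite{DuguidMcLain}. Consider the closed
normal subgroups $L$ of $G$ for which $G/L$ is not virtually nilpotent. Let
$(L_\alpha)$ be a chain of them, and let $L$ be the closure of its union.
Suppose that $G/L$ is virtually nilpotent. Then there is an open topologically
finitely generated pro-$\ell$ subgroup $P$ such that $P/L'$ is nilpotent, where
$L':=P\cap L$.

Finitely generated nilpotent pro-$\ell$ groups are finitely presented, so $L'$
is finitely generated as a closed normal subgroup of $P$. The group
$L'/\overline{(L')^\ell[L',P]}$ is therefore finite, and some $P\cap L_\alpha$
maps onto it. In a finite $\ell$-group $P_0$, every nontrivial normal subgroup
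$L_0$ satisfies $L_0^\ell[L_0,P_0]\ne L_0$. Applying this to the finite
quotients of $P/(P\cap L_\alpha)$, we get $P\cap L_\alpha=L'$. Then
$G/L_\alpha$ is virtually nilpotent, a contradiction.

By Zorn's lemma, $G$ has a quotient $Q$ that is not virtually nilpotent,
although all its proper quotients are. Suppose that a nontrivial finite
conjugacy class of $Q$ generates the closed normal subgroup $\Gamma$. The
centralizer $C$ of $\Gamma$ has finite index in $Q$. The subgroup
$C\cap\Gamma$ is central in $C$, and $C/(C\cap\Gamma)$ embeds in the virtually
nilpotent group $Q/\Gamma$. Hence $C$ and $Q$ are virtually nilpotent, a
contradiction. So $Q$ is ICC.

Finally, a connected compact group or a compact real Lie group that is not
virtually nilpotent has nonabelian identity component. A compact $\ell$-adic
Lie group has an open topologically finitely generated pro-$\ell$ subgroup
\cite[Chapter~8]{DDMS}. The last assertion thus follows from (1), (2) and
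Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:product}
The group $A_5^{\mathbb N}$ is not virtually nilpotent, but its continuous
irreducible representations on Hausdorff topological vector spaces are all
finite-dimensional. Indeed, the average $P_n$ over the $n$th factor is a
projection commuting with the group, so it is $0$ or $I$. It is an average of
$60$ operators, so $P_nx\to x$ by continuity. Hence $P_n=I$ for large $n$, and
the representation factors through a finite group. We do not know a
characterization that covers all compact groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aleksandrov}
A.~B. Aleksandrov, \textit{Spectral subspaces of $L^p$ for $p<1$},
Algebra i Analiz \textbf{19}(3) (2007), 1--75.

\bibitem{AustinMoore}
T. Austin, C.~C. Moore, \textit{Continuity properties of measurable group
cohomology}, Math. Ann. \textbf{356} (2013), 885--937.

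\bibitem{deLeeuw}
K. de Leeuw, \textit{The failure of spectral analysis in $L^p$ for $0<p<1$},
Bull. Amer. Math. Soc. \textbf{82} (1976), 111--114.

\bibitem{DDMS}
J.~D. Dixon, M.~P.~F. du Sautoy, A. Mann, D. Segal,
\textit{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{DuguidMcLain}
A.~M. Duguid, D.~H. McLain, \textit{FC-nilpotent and FC-soluble groups},
Proc. Cambridge Philos. Soc. \textbf{52} (1956), 391--398.

\bibitem{Godement}
R. Godement, \textit{Th\'eor\`emes taub\'eriens et th\'eorie spectrale},
Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{64} (1947), 119--138.

\bibitem{HuangXu}
J. Huang, R. Xu, \textit{A counterexample to two compactness conjectures of
Brudnyi}, arXiv preprint, October 2026.

\bibitem{Hurevitsch}
A. Hurevitsch, \textit{Unitary representation in Hilbert space of a compact
topological group}, Mat. Sbornik N.S. \textbf{13(55)} (1943), 79--86.

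\bibitem{Johnson}
R.~A. Johnson, \textit{Representations of compact groups on topological vector
spaces: some remarks}, Proc. Amer. Math. Soc. \textbf{61} (1976), 131--136.

\bibitem{KPR}
N.~J. Kalton, N.~T. Peck, J.~W. Roberts, \textit{An $F$-space Sampler},
London Math. Soc. Lecture Note Ser., vol.~89, Cambridge University Press, 1984.

\bibitem{Koosis}
P. Koosis, \textit{An irreducible unitary representation of a compact group is
finite dimensional}, Proc. Amer. Math. Soc. \textbf{8} (1957), 712--715.

\bibitem{Monod}
N. Monod, \textit{Inadmissible representations of the tree automorphism group},
arXiv:2603.16819.

\bibitem{PW}
F. Peter, H. Weyl, \textit{Die Vollst\"andigkeit der primitiven Darstellungen
einer geschlossenen kontinuierlichen Gruppe}, Math. Ann. \textbf{97} (1927),
737--755.

\bibitem{Read85}
C.~J. Read, \textit{A solution to the invariant subspace problem on the space
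$l_1$}, Bull. London Math. Soc. \textbf{17} (1985), 305--317.

\bibitem{Read86}
C.~J. Read, \textit{A short proof concerning the invariant subspace problem},
J. London Math. Soc. (2) \textbf{34} (1986), 335--348.

\bibitem{Roberts}
J.~W. Roberts, \textit{A compact convex set with no extreme points},
Studia Math. \textbf{60} (1977), 255--266.

\bibitem{Shapiro}
J.~H. Shapiro, \textit{Subspaces of $L^p(G)$ spanned by characters: $0<p<1$},
Israel J. Math. \textbf{29} (1978), 248--264.

\bibitem{Shiga}
K. Shiga, \textit{Representations of a compact group on a Banach space},
J. Math. Soc. Japan \textbf{7} (1955), 224--248.

\bibitem{Soergel}
W. Soergel, \textit{An irreducible not admissible Banach representation of
$\mathrm{SL}(2,\mathbb R)$}, Proc. Amer. Math. Soc. \textbf{104} (1988),
1322--1324.

\bibitem{Wermer}
J. Wermer, \textit{The existence of invariant subspaces},
Duke Math. J. \textbf{19} (1952), 615--622.

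\end{thebibliography}
\end{document}
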